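\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\xhdr}[1]{\vspace{6pt}\noindent{\bf #1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\secmax}{secmax}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of Full Surplus Extraction\\ with Private Private Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Full surplus extraction is usually attributed to correlation in bidders'
information. Liu, Tang, Wang, and Zhang recently proved that a seller running a
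second-price auction can achieve it with independent signals, for any symmetric
prior under which the highest value is not constant. We give a short,
self-contained proof of their theorem. The information structure is one explicit
density, the equilibrium bid is an affine function of the signal, and the
verification uses only symmetry and the mean and variance of the highest value.
We then show that the same formula gives their second theorem, on almost full
extraction in a strict equilibrium.
\end{abstract}

\section{Introduction}

The classical route to full surplus extraction runs through correlation. If one
bidder's information predicts another's, the seller can test their reports
against each other and remove their rents \citep{CM88,MR92}. This suggests that
bidders might be protected by \emph{private private} information, in which
signals are mutually independent \citep{HST26}. \citet{LTWZ26} show that this
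protection fails even in a second-price auction. For a symmetric prior with a
nonconstant highest value, the seller can choose independent signals under which
an efficient equilibrium leaves the bidders nothing.

Their proof rests on two requirements: the highest signal goes to a bidder with
the highest value, and her expected value given all signals equals the second
highest bid. The difficulty is to meet both with independent signals. They
position a short signal interval so that the second highest signal has the right
mean. They use a limiting argument to show that its law is a mean-preserving
contraction of the law of the highest value. They then appeal to the existence of
a martingale coupling, in the sense of \citet{S65}, and assemble one such
coupling for each possible winner. Can the joint law simply be written down
instead?

We show that it can (see Theorem~\ref{thm:full}). Start with independent uniform
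signals, hand the highest one to a highest-value bidder, and reweight by
\[
  1+(\text{highest value}-\text{its mean})
  \cdot(\text{second highest signal}-\text{its mean}).
\]
Both factors in the product have mean zero, so the reweighting changes neither
the prior nor the law of the signals. It does make the winner's expected value an
increasing affine function of the second highest signal, and that function is the
equilibrium bid. No interval has to be selected, no convex order has to be
checked, and no existence theorem is used.

We next consider strict equilibria, for which \citet{LTWZ26} use a second
construction with a discontinuous perturbation of the posterior means. Here it is
enough to replace the second highest signal in the weight by an average of the
top two signals (see Theorem~\ref{thm:strict}).

\subsection{Related Work}

The closest work is \citet{LTWZ26}, and the theorems we prove are their Theorems
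3.1 and 3.2. We keep their two requirements, which they call Winner-Dominance and
No-Rent Winner, their use of uniform signals, and their reason why these
requirements give an equilibrium. The symmetry identity
\eqref{eq:symmetry} also appears, in a different form, in their treatment of
correlated signals. Our contribution is the explicit construction. We assume none
of their results, and we do not address their results on maximal bidder surplus
or on the efficient frontier.

The reweighting comes from statistics. Densities of the form
$p(x)q(y)[1+\phi(x)\psi(y)]$, with $\phi$ and $\psi$ centered, are due to
\citet{S66} and generalize the Farlie--Gumbel--Morgenstern family.
\citet{L96} studies the linear choice of $\phi$ and $\psi$ used here. It is well
known that these densities have marginals $p$ and $q$ and explicit regression
functions. We apply the device to the highest value and an order statistic of the
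signals.

Within the literature on information in auctions, \citet{BBM17} use independent
signals, with the highest going to a highest-value bidder, to minimize
first-price revenue. Common values determined by the highest of several
independent signals are studied by \citet{BK02} and \citet{BBM20}. For
second-price auctions, \citet{BBX18} obtain almost full extraction with
correlated signals, and \citet{BHMSW22} find the optimal disclosure when values
are independent and each signal concerns only its recipient's value.

\section{Preliminary}

We use the model of \citet{LTWZ26}. One item is sold by second-price auction to
$N\ge2$ bidders. The value profile $v\in[0,1]^N$ has a prior $\lambda$ that is
invariant under permutations of the bidders. The prior may be discrete, as in
their model, but need not be. Write
\[
  M\triangleq\max_i v_i,\qquad
  \mu\triangleq\E_\lambda[M],\qquad
  \tau\triangleq\Var_\lambda(M).
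\]
Thus $\mu$ is the maximum welfare. For $x\in\mathbb{R}^N$, let $\secmax(x)$ be
the second highest coordinate. Let $\omega_i(x)=1/|\arg\max_j x_j|$ if $x_i$ is a
highest coordinate, and $\omega_i(x)=0$ otherwise. At the bid profile $b$, bidder
$i$ wins with probability $\omega_i(b)$, and the winner pays $\secmax(b)$.

\begin{definition}[Private private information structure]
An \emph{information structure} is a joint law $\pi$ of $v$ and a signal profile
$s=(s_1,\dots,s_N)$ whose $v$-marginal is $\lambda$. It is \emph{private private}
if $s_1,\dots,s_N$ are independent.
\end{definition}

Bidder $i$ observes only $s_i$ and may randomize privately. Her bid must be
\emph{admissible}: it lies between $0$ and the top of the support of her
posterior on $v_i$. An \emph{equilibrium} is a Bayes Nash equilibrium in
admissible bids. It is \emph{efficient} if the winner's expected value is $\mu$.
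It is \emph{strict} if, at every signal, the prescribed bid is the unique best
response; any deviation made with positive probability is then strictly worse
ex ante. \emph{Revenue} is the expected payment.

\section{Maximum Revenue}
\label{sec:revenue}

Like \citet{LTWZ26}, we assume in this section that the highest value is not
almost surely constant, that is, $\tau>0$. Appendix~\ref{app:degenerate} treats
the remaining priors.

\begin{theorem}
\label{thm:full}
Some private private information structure has an efficient equilibrium with
revenue $\mu$.
\end{theorem}

\begin{theorem}
\label{thm:strict}
For every $\eps>0$, some private private information structure has a strict,
efficient equilibrium with revenue at least $\mu-\eps$.
\end{theorem}

We begin with an example in Section~\ref{sec:example}. Section~\ref{sec:full}
gives the general construction and proves Theorem~\ref{thm:full}, and
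Section~\ref{sec:strict} proves Theorem~\ref{thm:strict}.

\subsection{An Illustrative Example}
\label{sec:example}

Take two bidders with independent values uniform on $[0,1]$. Then $M$ has density
$2m$, mean $2/3$, and variance $1/18$. Give $(v,s)$ the density
\[
  2\cdot\mathbf{1}\{(v_1-v_2)(s_1-s_2)>0\}\cdot
  \Bigl[1+\bigl(\max(v)-\tfrac23\bigr)\bigl(\min(s)-\tfrac13\bigr)\Bigr]
\]
on the unit cube. Integrating out either $v$ or $s$ gives $1$, so the prior is
correct and the signals are independent. If $s_1>s_2$, then $v_1>v_2$ and
\[
  \E[v_1\mid s]
  =\int_0^1 m\cdot 2m\Bigl[1+\bigl(m-\tfrac23\bigr)\bigl(s_2-\tfrac13\bigr)\Bigr]\dd m
  =\tfrac23+\tfrac1{18}\bigl(s_2-\tfrac13\bigr).
\]
Let a bidder with signal $t$ bid $\frac23+\frac1{18}(t-\frac13)$. The winner then
pays exactly her expected value. The loser values the item less and would have to
pay more to get it. Revenue is $2/3$, the full surplus.

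\subsection{Towards Maximum Revenue}
\label{sec:full}

Let $T:(0,1)^N\to(0,1)$ be a symmetric measurable function, and let
$c\triangleq\int T(s)\,\dd s$. Define
$\pi(\dd v,\dd s)\triangleq f(v,s)\,\lambda(\dd v)\,\dd s$, where
\begin{equation}
\label{eq:density}
  f(v,s)\triangleq
  \Bigl(N\sum_{i=1}^N\omega_i(v)\,\omega_i(s)\Bigr)
  \Bigl[1+(M-\mu)\bigl(T(s)-c\bigr)\Bigr].
\end{equation}
The first factor matches the highest signal with a highest value, and the second
is the reweighting. Every bidder will use the strictly increasing bid function
\begin{equation}
\label{eq:bid}
  \beta(t)\triangleq\mu+\tau\,(t-c).
\end{equation}

\begin{lemma}[Explicit coupling]
\label{lem:coupling}
The measure $\pi$ is an information structure with independent signals, each
uniform on $(0,1)$. Moreover:
\begin{enumerate}
  \item[(a)] given $s$ with a unique highest coordinate $s_i$, we have $v_i=M$
  almost surely;
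  \item[(b)] $\E[M\mid s]=\beta(T(s))$ for every $s$;
  \item[(c)] the bid $\beta(t)$ is admissible at every signal $t\in(0,1)$.
\end{enumerate}
\end{lemma}

By symmetry, the first factor of \eqref{eq:density} disappears when we integrate
over $v$ or over $s$, and what remains is a mean or a variance. The calculation
is in Appendix~\ref{app:proof}.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Take $T=\secmax$. Fix a bidder $i$, let the others bid according to $\beta$, and
put $y=\max_{j\ne i}s_j$. Whatever $i$ bids, she pays $\beta(y)$ if she wins. Her
gain from winning at the signal profile $s$ is therefore
\[
  \Delta(s)\triangleq\E[v_i\mid s]-\beta(y).
\]
Since $v_i\le M$ and $\secmax(s)\le y$, Lemma~\ref{lem:coupling}(b) gives
\[
  \E[v_i\mid s]\;\le\;\E[M\mid s]\;=\;\beta(\secmax(s))\;\le\;\beta(y).
\]
Hence $\Delta\le0$, and no bid earns a positive payoff. If $s_i>y$, both
inequalities are equalities, the first by Lemma~\ref{lem:coupling}(a). Apart from
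ties, which have probability zero, the bid $\beta(s_i)$ wins only in this case.
It therefore earns zero and is a best response. It is admissible by
Lemma~\ref{lem:coupling}(c).

The highest signal wins, so the equilibrium is efficient by
Lemma~\ref{lem:coupling}(a). Revenue is $\E[\beta(\secmax(s))]=\beta(c)=\mu$.
\end{proof}

The density \eqref{eq:density} is unchanged when the bidders are relabeled. If
the seller announces $\beta(s_i)$ in place of $s_i$, the signals are uniform on a
common interval and each bidder bids her signal. The structure thus also has the
symmetric form obtained by \citet{LTWZ26}.

\subsection{Towards Approximate Maximum Revenue with a Strict Equilibrium}
\label{sec:strict}

To break the winner's indifference, we place her expected value strictly between
the two highest bids.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Let $\delta=\min\{\eps,1/2\}$ and take
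\[
  T(s)=(1-\delta)\secmax(s)+\delta\max(s).
\]
Fix $i$ and $s_i$, and define $y$ and $\Delta$ as before. Almost surely all
signals are distinct, so $\secmax(s)<T(s)<\max(s)$. By Lemma~\ref{lem:coupling},
\begin{align*}
  s_i>y&\quad\Longrightarrow\quad\Delta(s)=\beta(T(s))-\beta(\secmax(s))>0,\\
  s_i<y&\quad\Longrightarrow\quad\Delta(s)\le\beta(T(s))-\beta(\max(s))<0.
\end{align*}
So the admissible bid $\beta(s_i)$ wins exactly when winning is profitable. Any
other bid $b$ reverses the outcome, at a strict loss, whenever $\beta(y)$ lies
strictly between $b$ and $\beta(s_i)$. This has positive probability, because
$s_i\in(0,1)$ and $y$ has a positive density on $(0,1)$ given $s_i$. The
equilibrium is therefore strict, and it is efficient by
Lemma~\ref{lem:coupling}(a). Since $\E[\beta(T(s))]=\mu$ and $\tau\le1$, revenue
is
\[
  \E[\beta(\secmax(s))]
  =\mu-\tau\delta\,\E[\max(s)-\secmax(s)]\ge\mu-\eps. \qedhere
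\]
\end{proof}

\section{Conclusions}

Full surplus extraction with independent signals, and its approximate version in
a strict equilibrium, both follow from the density \eqref{eq:density}. The same
proof covers discrete and continuous priors, and the bids depend on the prior
only through the mean and variance of the highest value. Symmetry is used to make
the identity of the efficient winner uniform and independent of that value. It
would be interesting to know which asymmetric priors allow full extraction.

\appendix

\section{Proofs in Section~\ref{sec:revenue}}
\label{app:proof}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
If $X$ is an exchangeable random vector and $h$ is bounded, measurable, and
symmetric, then
\begin{equation}
\label{eq:symmetry}
  N\,\E[\omega_i(X)h(X)]=\E[h(X)]\qquad\text{for every }i,
\end{equation}
because the left side does not depend on $i$ and $\sum_i\omega_i=1$.

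The square bracket in \eqref{eq:density} is symmetric in $v$ and in $s$. It is
positive because $|M-\mu|\le1$ and $|T(s)-c|<1$. Apply \eqref{eq:symmetry} first
to a uniform $s$, and then to $v\sim\lambda$. Using $\sum_i\omega_i=1$ in the
other variable, we get, for every bounded measurable $g$,
\begin{align}
  \int f(v,s)\,\dd s
  &=\int\bigl[1+(M-\mu)(T(s)-c)\bigr]\dd s=1,\label{eq:overs}\\
  \int g(M)f(v,s)\,\lambda(\dd v)
  &=\E_\lambda\Bigl[g(M)\bigl[1+(M-\mu)(T(s)-c)\bigr]\Bigr].\label{eq:overv}
\end{align}
By \eqref{eq:overs}, the $v$-marginal of $\pi$ is $\lambda$. By \eqref{eq:overv}
with $g=1$, the $s$-marginal is uniform on $(0,1)^N$. The posterior given $s$ is
thus $f(v,s)\lambda(\dd v)$.

(a) For such an $s$, the density $f(v,s)$ vanishes unless $\omega_i(v)>0$.

(b) Taking $g(M)=M$ in \eqref{eq:overv} gives $\E[M\mid s]=\mu+\tau(T(s)-c)$.

(c) Let $\bar m$ be the top of the prior support of $M$. The bid
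$\beta(t)=\E_\lambda[M(1+(M-\mu)(t-c))]$ is a weighted average of $M$, so it lies
in $[0,\bar m]$. A bidder with signal $t$ has the unique highest signal with
probability $t^{N-1}>0$. On that event her value is $M$, whose posterior has a
positive density with respect to its prior by \eqref{eq:overv}. Hence $\bar m$ is
in the support of her posterior on her own value.
\end{proof}

\section{The Degenerate Priors}
\label{app:degenerate}

This appendix is not needed for the proofs above. Suppose $\tau=0$, so that
$M=\mu$ almost surely. If all values equal $\mu$ almost surely, uninformed
bidders who bid $\mu$ yield the full surplus. Otherwise, \citet{LTWZ26} observe
that exact extraction fails and approximate extraction is possible. We prove both
facts, the second in a strict equilibrium.

\begin{proposition}
Suppose $\tau=0$ and the values are not almost surely all equal. Then the
conclusion of Theorem~\ref{thm:full} fails, and that of Theorem~\ref{thm:strict}
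holds.
\end{proposition}

\begin{proof}
Admissible bids are at most $\mu$, so revenue $\mu$ requires that almost surely
someone bids $\mu$. Bids are independent under private private information, so
one fixed bidder must bid $\mu$ almost surely. She wins with probability at least
$1/N$ at almost every value profile. Efficiency then forces her value to be $\mu$
almost surely. By symmetry the same holds for every bidder, a contradiction.

For the second claim, use \eqref{eq:density} with any $T$. The square bracket
equals $1$, and the proof of Lemma~\ref{lem:coupling} did not use $\tau>0$. Given
distinct signals, the bidder with the highest signal has value $\mu$. By
symmetry, every other bidder has expected value
$N\,\E_\lambda[\omega_1(v)v_2]=\mu-d$ for a constant $d$. Here $d>0$, since $d=0$
would make all values equal $\mu$ almost surely. Replace \eqref{eq:bid} by
$\beta(t)=\mu-(1-t)\min\{\eps,d\}$. These bids are strictly increasing and lie in
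$(\mu-d,\mu)$. They are admissible, because each bidder has value $\mu$ with
positive probability at every signal. Almost surely $\Delta>0$ when $s_i>y$ and
$\Delta<0$ when $s_i<y$, so the equilibrium is strict and efficient as in the
proof of Theorem~\ref{thm:strict}. Every bid exceeds $\mu-\eps$, and so does
revenue.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Badanidiyuru et~al.(2018)]{BBX18}
A.~Badanidiyuru, K.~Bhawalkar, and H.~Xu.
Targeting and signaling in ad auctions.
In \emph{Proceedings of the 29th ACM-SIAM Symposium on Discrete Algorithms},
2545--2563, 2018.

\bibitem[Bergemann et~al.(2017)]{BBM17}
D.~Bergemann, B.~Brooks, and S.~Morris.
First-price auctions with general information structures: Implications for
bidding and revenue.
\emph{Econometrica}, 85(1):107--143, 2017.

\bibitem[Bergemann et~al.(2020)]{BBM20}
D.~Bergemann, B.~Brooks, and S.~Morris.
Countering the winner's curse: Optimal auction design in a common value model.
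\emph{Theoretical Economics}, 15(4):1399--1434, 2020.

\bibitem[Bergemann et~al.(2022)]{BHMSW22}
D.~Bergemann, T.~Heumann, S.~Morris, C.~Sorokin, and E.~Winter.
Optimal information disclosure in classic auctions.
\emph{American Economic Review: Insights}, 4(3):371--388, 2022.

\bibitem[Bulow and Klemperer(2002)]{BK02}
J.~Bulow and P.~Klemperer.
Prices and the winner's curse.
\emph{RAND Journal of Economics}, 33(1):1--21, 2002.

\bibitem[Cr\'emer and McLean(1988)]{CM88}
J.~Cr\'emer and R.~P. McLean.
Full extraction of the surplus in Bayesian and dominant strategy auctions.
\emph{Econometrica}, 56(6):1247--1257, 1988.

\bibitem[He et~al.(2026)]{HST26}
K.~He, F.~Sandomirskiy, and O.~Tamuz.
Private private information.
\emph{Journal of Political Economy}, 134(5):1561--1606, 2026.

\bibitem[Lee(1996)]{L96}
M.-L.~T. Lee.
Properties and applications of the Sarmanov family of bivariate distributions.
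\emph{Communications in Statistics: Theory and Methods}, 25(6):1207--1222, 1996.

\bibitem[Liu et~al.(2026)]{LTWZ26}
B.~Liu, W.~Tang, Z.~Wang, and S.~Zhang.
Private private information in second-price auction.
arXiv:2604.24530, 2026.

\bibitem[McAfee and Reny(1992)]{MR92}
R.~P. McAfee and P.~J. Reny.
Correlated information and mechanism design.
\emph{Econometrica}, 60(2):395--421, 1992.

\bibitem[Sarmanov(1966)]{S66}
O.~V. Sarmanov.
Generalized normal correlation and two-dimensional Fr\'echet classes.
\emph{Doklady Akademii Nauk SSSR}, 168(1):32--35, 1966.

\bibitem[Strassen(1965)]{S65}
V.~Strassen.
The existence of probability measures with given marginals.
\emph{Annals of Mathematical Statistics}, 36(2):423--439, 1965.

\end{thebibliography}

\end{document}
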